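\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Time fractional Allen--Cahn equations]{Sharp interface limits for time fractional Allen--Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Allen--Cahn equation with a Caputo derivative of order $\alpha\in(0,1)$ converges to motion by the power $1/\alpha$ of the mean curvature, as had been predicted by formal asymptotics. The convergence holds for all times, past singularities, and for unprepared initial data. We identify the limiting law for general memory kernels under a lower scaling condition. For ultraslow kernels we show that a droplet stays pinned and then collapses abruptly.

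\bigskip
\noindent\textbf{Keywords:} Allen--Cahn equation; Caputo derivative; inverse subordinator; powers of the mean curvature; level set flow

\bigskip
\noindent\textbf{MSC 2020:} 35R11; 35B25; 35D40; 53E10; 60G51.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $S=\{S_r:r\ge0\}$ be a driftless subordinator with infinite L\'evy measure $\nu$. Its Laplace exponent
\[
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\nu(ds)
\]
is an increasing concave bijection of $(0,\infty)$. Put $w(s)=\nu(s,\infty)$ and
\[
\partial_t^w\psi(t)=\frac{d}{dt}\int_0^tw(t-s)(\psi(s)-\psi(0))\,ds .
\]
The choice $\phi(\lambda)=\lambda^\alpha$ gives the Caputo derivative $\partial_t^\alpha$. We study the equation
\begin{equation}\label{e:AC}
\partial_t^wu=\Delta u+f(u)\quad\text{in }(0,\infty)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
where $n\ge2$ and $u_0:\R^n\to[-1,1]$ is Borel. The nonlinearity $f\in C^2([-1,1])$ is bistable and balanced:
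\[
f(\pm1)=0,\quad f'(\pm1)<0,\quad yf(y)>0\ \text{ for }0<|y|<1,\quad \int_{-1}^1f(y)\,dy=0.
\]
The standard example is $f(u)=u-u^3$. Let $q$ be the increasing solution of $q''+f(q)=0$ with $q(\pm\infty)=\pm1$ and $q(0)=0$, and let $\sigma=\int_\R q'(z)^2\,dz$.

Let $W$ be a Brownian motion with generator $\Delta$, independent of $S$. Let $E_t=\inf\{r\ge0:S_r\ge t\}$ be the inverse subordinator. By the solution of \eqref{e:AC} we mean the bounded function satisfying
\begin{equation}\label{e:mild}
u(t,x)=\bE\Big[u_0(x+W_{E_t})+\int_0^{E_t}f\big(u(t-S_r,x+W_r)\big)\,dr\Big].
\end{equation}
This is the usual mild solution; see Section \ref{S:2}. For linear equations, such representations are due to Baeumer and Meerschaert \cite{BM} and Chen \cite{Ch}. Source terms are treated in \cite{CKKW2}.

With the ordinary time derivative, the solution separates into the phases $\pm1$, and on large scales the interface between them moves by mean curvature. This was proved for smooth flows in \cite{XC,dMS}, among other works, and for all times by Evans, Soner and Souganidis \cite{ESS}. The Caputo version of \eqref{e:AC} has been studied extensively as a phase field model; see \cite{TYZ,DYZ}. Du, Yang and Zhou \cite{DYZ} examined its interface motion numerically. Dipierro, Novaga and Valdinoci \cite{DNV} then found, by a formal expansion, that the normal velocity should be a power of the mean curvature. According to this prediction the memory disappears in the limit, and leaves behind a nonlinear law of motion. Formal asymptotics for the time fractional Cahn--Hilliard equation are given in \cite{TWY}. We know of no rigorous proof of the prediction, even for spheres. Our goal is to prove it, and to determine the limit for general kernels $w$.

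The starting point is the method of Chen, Kim, Kumagai and Wang \cite{CKKW} for the linear equation. They write the solution through $E_t$, integrate by parts, and reduce everything to tail bounds for $S$. We apply this method to the linearization of \eqref{e:AC} at the stable phases. It shows that whatever happened more than $h$ units of time ago affects a phase by at most a constant times $\phi(1/h)$. This bound controls the initial layer, and it allows us to localize the equation in time with an error smaller than the curvature.

The remaining tools come from the theory of local equations. They are the barriers of Fife and McLeod \cite{FM}, the first order corrector of the matched expansion (see \cite{dMS}), and the method of Barles and Souganidis \cite{BS} and Barles and Da Lio \cite{BD}, which tests the set where one phase prevails against smooth surfaces.

The letters $c,C,c_1,c_2,\dots$ stand for positive constants, numbered afresh in each proof. We write $g_1\simeq g_2$ if $g_1/g_2$ lies between two such constants. The symbol $\nabla$ refers to the space variables, and $B(x,r)$ is an open ball. We always set $u(t,\cdot)=u_0$ for $t\le0$. We extend $f$ to a $C^1$ function on $\R$ that is affine on each side of $[-1,1]$, and put $K=\sup|f'|$.

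\subsection{Special case: the Caputo derivative}

Let $G$ be an odd increasing homeomorphism of $\R$. Consider a moving set with outer normal velocity $V$ and mean curvature $H$, where $H=(n-1)/R$ for a ball of radius $R$. The law $V=-G(H)$ for the sets $\{\omega(t,\cdot)>0\}$ is expressed by the level set equation
\begin{equation}\label{e:LS}
\partial_t\omega=|\nabla\omega|\,G\Big(\dv\frac{\nabla\omega}{|\nabla\omega|}\Big),\qquad \omega(0,\cdot)=\omega_0 .
\end{equation}
For bounded uniformly continuous $\omega_0$, this equation has a unique viscosity solution for all times \cite{IS}; see Subsection \ref{s:4.1}. Define
\begin{equation}\label{e:calpha}
c_\alpha=\frac1{2\sigma\,\Gamma(1-\alpha)}\iint_{\R^2}\frac{q'(y)q'(z)}{|y-z|^\alpha}\,dy\,dz .
\end{equation}

\begin{theorem}\label{T:caputo}
Let $\alpha\in(0,1)$, and let $u_0:\R^n\to[-1,1]$ be uniformly continuous. Let $u_\eps$ solve
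\begin{equation}\label{e:caputo}
\eps^{1+\alpha}\partial_t^\alpha u_\eps=\eps^2\Delta u_\eps+f(u_\eps),\qquad u_\eps(0,\cdot)=u_0 .
\end{equation}
Let $\omega$ solve \eqref{e:LS} with $\omega_0=u_0$ and $G(y)=\operatorname{sgn}(y)|y/c_\alpha|^{1/\alpha}$. Then, as $\eps\to0$,
\[
u_\eps=\pm1+O(\eps^{1+\alpha})\quad\text{locally uniformly in }\{(t,x):t>0,\ \pm\omega(t,x)>0\}.
\]
\end{theorem}

\begin{remark}
(1) The limiting law is $c_\alpha|V|^{\alpha-1}V=-H$. For convex hypersurfaces this flow was studied by Schulze \cite{Sch}. As in \cite{ESS}, no assertion is made on $\{\omega=0\}$, which may have interior points.

(2) Under this law the unit sphere has at time $t$ the radius $R(t)$ given by
\[
R(t)^{1+1/\alpha}=1-(1+1/\alpha)\big((n-1)/c_\alpha\big)^{1/\alpha}\,t .
\]
In the variables of \eqref{e:AC}, a droplet of radius $L$ therefore disappears on the time scale $L^{1+1/\alpha}$. This is much shorter than the time $L^{2/\alpha}$ that the linear equation needs to spread over the distance $L$ \cite{CKKW}.
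\end{remark}

\subsection{General case}

The limit is decided by the behavior of $\phi$ near zero. We treat two regimes.

\subsubsection{\bf Power-like memory}
Assume that there are $c>0$ and $\beta\in(0,1]$ such that
\begin{equation}\label{e:sc}
\phi(M\lambda)\ge cM^\beta\phi(\lambda)\qquad\text{for }M\ge1,\ 0<\lambda\le1/M .
\end{equation}
This is the lower half of the weak scaling condition of \cite{CKKW}, required only near zero. For $0<\eps\le\phi(1)$ put
\[
\gamma_\eps=\phi^{-1}(\eps),\qquad \phi_\eps(\lambda)=\eps^{-1}\phi(\gamma_\eps\lambda).
\]
By Lemma \ref{L:bern}, every sequence $\eps\to0$ has a subsequence along which $\phi_\eps$ converges pointwise, and each limit has the form
\begin{equation}\label{e:phistar}
\phi_*(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu_*(ds),\qquad b\ge0 .
\end{equation}
We associate with it the \emph{friction law}
\begin{equation}\label{e:Psi}
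\Psi(v)=bv+\frac1\sigma\int_0^\infty\Theta(vs)\,\nu_*(ds),\qquad
\Theta(y)=\int_\R q'(z)\big(q(z)-q(z-y)\big)\,dz .
\end{equation}
The function $\Psi$ is an odd increasing homeomorphism of $\R$.

Let $\omega_0$ be bounded and uniformly continuous. Let $u_0^\eps:\R^n\to[-1,1]$ be Borel functions such that, for every $\theta>0$,
\begin{equation}\label{e:data}
\liminf_{\eps\to0}\ \inf_{\{\omega_0\ge\theta\}}u_0^\eps>0,\qquad
\limsup_{\eps\to0}\ \sup_{\{\omega_0\le-\theta\}}u_0^\eps<0 .
\end{equation}
Let $u$ be the solution of \eqref{e:AC} with initial value $u_0^\eps(\eps\,\cdot)$, and set
\begin{equation}\label{e:resc}
u_\eps(t,x)=u\Big(\frac{t}{\eps\gamma_\eps},\frac x\eps\Big).
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{e:sc} and \eqref{e:data}. Let $\eps\to0$ along a sequence for which $\phi_\eps\to\phi_*$, and let $\omega$ solve \eqref{e:LS} with $G=\Psi^{-1}$. Then
\[
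u_\eps=\pm1+O(\eps^{1+\beta})\quad\text{locally uniformly in }\{(t,x):t>0,\ \pm\omega(t,x)>0\}.
\]
\end{theorem}

\begin{corollary}\label{C:rv}
Assume \eqref{e:data}, and let $\phi$ be regularly varying at zero with index $\alpha\in(0,1]$. Then the conclusion of Theorem \ref{T:main} holds for the whole family $\eps\to0$ and every $\beta\in(0,\alpha)$. The limiting law is $c_\alpha|V|^{\alpha-1}V=-H$ if $\alpha<1$, and $V=-H$ if $\alpha=1$.
\end{corollary}

\begin{remark}
The scaling \eqref{e:resc} has the following meaning. A front moving at a small speed $v$ meets a friction of order $\phi(v)$. Curvature of order $\eps$ therefore drives it at a speed of order $\gamma_\eps$, and it covers the distance $1/\eps$ in a time of order $1/(\eps\gamma_\eps)$. By \eqref{e:sc}, the past at that distance in time has weight $\phi(\eps\gamma_\eps)=o(\eps)$. This is why the limit has no memory.
\end{remark}

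\subsubsection{\bf Ultraslow memory}
Without \eqref{e:sc} the remote past can be as strong as the curvature. Assume now that
\begin{equation}\label{e:us}
\lim_{\lambda\to0}\frac{\phi(\lambda/\phi(\lambda))}{\phi(\lambda)}=1 .
\end{equation}
An example is the distributed order derivative $\int_0^1\partial_t^\alpha\,d\alpha$, for which $\phi(\lambda)=(\lambda-1)/\log\lambda$. In this regime we treat spherical droplets only.

\begin{theorem}\label{T:slow}
Assume \eqref{e:us}. Let $u^L$ solve \eqref{e:AC} with $u_0=1$ on $\overline{B}(0,L)$ and $u_0=-1$ elsewhere. Let the times $t_L$ satisfy $L\phi(1/t_L)\to a\in(0,\infty)$ as $L\to\infty$, and put $a_*=\sigma(n-1)/2$.
\begin{itemize}
\item[(i)] If $a>a_*$ and $\delta\in(0,1)$, then, uniformly for $0\le t\le t_L$, we have $u^L\to1$ on $\{|x|\le(1-\delta)L\}$ and $u^L\to-1$ on $\{|x|\ge(1+\delta)L\}$.
\item[(ii)] If $a<a_*$, then $u^L(t_L,\cdot)\to-1$ uniformly on $\R^n$.
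\end{itemize}
\end{theorem}

In the example, the droplet keeps its size until the time $\exp((1-\delta)L/a_*)$, and it has vanished at the time $\exp((1+\delta)L/a_*)$.

\medskip

Section \ref{S:2} constructs the solution and proves a local comparison principle. Section \ref{S:3} contains estimates for Bernstein functions, correctors and the inverse subordinator, followed by two lower bounds for $u$. Theorem \ref{T:main} is proved in Section \ref{S:4}, where Corollary \ref{C:rv} and Theorem \ref{T:caputo} are deduced from it. Theorem \ref{T:slow} is proved in Section \ref{S:5}.

\section{Time fractional Allen--Cahn equations}\label{S:2}

Let $Z_r=(t-S_r,x+W_r)$ be the space-time process started at $(t,x)$. A \emph{cylinder} is a set $Q=(t_1,t_2]\times U$, where $U$ is an open ball or $\R^n$. Put $\widehat Q=(-\infty,t_2]\times\overline U$, and let $\tau$ be the exit time of $Z$ from $Q$. If $(t,x)\in Q$, then $\tau\le E_{t-t_1}<\infty$ and $Z_\tau\in\widehat Q\setminus Q$.

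For bounded Borel functions $g$ on $\widehat Q$ and $k$ on $Q$, we write $\sA g=k$ in $Q$ if
\[
\bE\,g(Z_{r\wedge\tau})-g(t,x)=\bE\int_0^{r\wedge\tau}k(Z_s)\,ds\qquad\text{for all }(t,x)\in Q,\ r\ge0 .
\]
Integrating this against $\mu e^{-\mu r}dr$, where $\mu>0$, gives
\begin{equation}\label{e:res}
g(t,x)=\bE\Big[e^{-\mu\tau}g(Z_\tau)+\int_0^\tau e^{-\mu r}(\mu g-k)(Z_r)\,dr\Big].
\end{equation}
We use two classes of such functions.

First, suppose that $g$ is Lipschitz in $t$, uniformly in $x$. Suppose also that $g,\nabla g,\nabla^2g$ are bounded and continuous for $t\le t_2$ and $x$ in a neighborhood of $\overline U$. Then
\begin{equation}\label{e:dynkin}
\sA g(t,x)=\Delta g(t,x)+\int_0^\infty\big(g(t-s,x)-g(t,x)\big)\,\nu(ds).
\end{equation}
If $g$ is smooth in $t$, this is Dynkin's formula. The general case follows by mollifying in $t$, since $\int(1\wedge s)\,\nu(ds)<\infty$.

Second, suppose that $g_0$ is bounded, that $k$ is bounded on bounded time intervals, and that
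\begin{equation}\label{e:pot}
g(t,x)=\bE\Big[g_0(x+W_{E_t})-\int_0^{E_t}k(Z_r)\,dr\Big],\qquad t\in\R .
\end{equation}
Note that $E_t=0$ for $t\le0$. The strong Markov property at $r\wedge\tau$ shows that $\sA g=k$ in every cylinder with $t_1\ge0$.

\begin{lemma}\label{L:comp}
Suppose that $\sA g_1+f(g_1)\ge0\ge\sA g_2+f(g_2)$ in a cylinder $Q$, and that $g_1\le g_2$ on $\widehat Q\setminus Q$. Then $g_1\le g_2$ in $Q$.
\end{lemma}

\begin{proof}
Let $g=g_1-g_2$. Then $Kg-\sA g\le Kg+f(g_1)-f(g_2)\le2Kg^+$ in $Q$. Choose $\lambda$ with $\phi(\lambda)>K$, and let $N=\sup_Qe^{-\lambda t}g^+$. By \eqref{e:res} with $\mu=K$,
\[
N\le2KN\int_0^\infty e^{-Kr}\,\bE e^{-\lambda S_r}\,dr=\frac{2K}{K+\phi(\lambda)}\,N .
\]
Hence $N=0$.
\end{proof}

\begin{proposition}\label{P:exist}
Equation \eqref{e:mild} has a unique Borel solution that is bounded on bounded time intervals. It satisfies $|u|\le1$, and $\sA u+f(u)=0$ in every cylinder with $t_1\ge0$.
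\end{proposition}

\begin{proof}
For $\lambda>0$ we have $\bE\int_0^{E_t}e^{\lambda(t-S_r)}dr\le e^{\lambda t}/\phi(\lambda)$. So if $\phi(\lambda)>K$, the right side of \eqref{e:mild} is a contraction for the norm $\sup_{0<t\le T,\,x}e^{-\lambda t}|u(t,x)|$, for every $T$. This gives existence and uniqueness. The identity $\sA u=-f(u)$ is a case of \eqref{e:pot}. Comparison with the constants $\pm1$ gives $|u|\le1$.
\end{proof}

The Laplace transform of \eqref{e:mild} in $t$ is
$(\phi(\lambda)-\Delta)\widehat u=\lambda^{-1}\phi(\lambda)u_0+\widehat{f(u)}$,
which is also the transform of \eqref{e:AC}. Thus $u$ is the mild solution in the usual sense.

\section{Preliminary estimates}\label{S:3}

\subsection{Bernstein functions and the friction law}

Since $1-e^{-y}\le1\wedge y\le2(1-e^{-y})$ for $y\ge0$, we have
\begin{equation}\label{e:elem}
\phi(v)\le\int_0^\infty(1\wedge vs)\,\nu(ds)\le2\phi(v),\qquad w(t)\le2\phi(1/t).
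\end{equation}
The same inequalities hold for $\phi_\eps$ and its L\'evy measure $\nu_\eps(A)=\eps^{-1}\nu(\gamma_\eps^{-1}A)$.

The derivative $\Theta'(y)=\int q'(z)q'(z-y)\,dz$ is even and positive. Hence $\Theta$ is odd and increasing, $\Theta(+\infty)=2$, and $\Theta(y)\simeq1\wedge y$ for $y>0$. Given $\phi_*$ as in \eqref{e:phistar} and $v\in\R$, put
\[
D_vq(z)=bvq'(z)+\int_0^\infty\big(q(z)-q(z-vs)\big)\,\nu_*(ds).
\]
By dominated convergence, $D_vq$ is continuous and vanishes at $\pm\infty$. By Fubini's theorem,
\begin{equation}\label{e:proj}
\int_\R q'(z)\,D_vq(z)\,dz=\sigma\Psi(v).
\end{equation}

\begin{lemma}\label{L:bern}
Assume \eqref{e:sc}.
\begin{itemize}
\item[(i)] We have $\phi_\eps(\lambda)\le C\lambda^\beta$ for $\lambda\le1$, and $\phi^{-1}(y)\ge cy^{1/\beta}$ for $y\le\phi(1)$. For every $A>0$ there is $M\ge1$ such that $\phi(M\lambda)\ge A\phi(\lambda)$ for all $\lambda\in(0,1]$.
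\item[(ii)] Every sequence $\eps\to0$ has a subsequence along which $\phi_\eps$ converges pointwise. Every limit $\phi_*$ has the form \eqref{e:phistar}. The function $\Psi$ is an odd increasing homeomorphism of $\R$, and $\Psi^{-1}(y)\ge c\,\phi_*^{-1}(y)$ for $y>0$.
\item[(iii)] If $\phi_\eps\to\phi_*$ and $v\in\R$, then, uniformly in $z\in\R$,
\[
\int_0^\infty\big(q(z)-q(z-vs)\big)\,\nu_\eps(ds)\to D_vq(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first two bounds are cases of \eqref{e:sc}. For the third, use \eqref{e:sc} to choose $M_1\ge1$ with $\phi(M_1\lambda)\ge A\phi(\lambda)$ for $\lambda\le1/M_1$. Choose $M_2\ge1$ with $\phi(M_2)\ge A\phi(1)$. Then $M=M_1M_2$ works.

(ii) The functions $\phi_\eps$ are increasing and concave with $\phi_\eps(1)=1$, so $\phi_\eps(\lambda)\le1\vee\lambda$. Helly's theorem provides the subsequence. A pointwise limit of Bernstein functions is a Bernstein function \cite[Chapter 3]{SSV}, and $\phi_*(0+)=0$ by (i). This gives \eqref{e:phistar}. Passing to the limit in \eqref{e:sc}, we obtain
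\[
\phi_*(M\lambda)\ge cM^\beta\phi_*(\lambda)\qquad\text{for all }M\ge1,\ \lambda>0 .
\]
In particular $\phi_*$ is unbounded, and $\phi_*^{-1}(y/C)\simeq\phi_*^{-1}(y)$ for each fixed $C$. The properties of $\Theta$ show that $\Psi$ is odd, continuous and strictly increasing, with $\Psi\simeq\phi_*$ on $(0,\infty)$. The assertions about $\Psi$ follow.

(iii) The probability measures $(1-e^{-s})\nu_\eps(ds)$ have the Laplace transforms $\phi_\eps(\lambda+1)-\phi_\eps(\lambda)$. They therefore converge weakly on $[0,\infty)$ to $b\delta_0+(1-e^{-s})\nu_*(ds)$. The functions
\[
s\mapsto\frac{q(z)-q(z-vs)}{1-e^{-s}},\qquad z\in\R,
\]
with the value $vq'(z)$ at $s=0$, are uniformly bounded and uniformly Lipschitz. Weak convergence is uniform on such a family.
\end{proof}

\subsection{The standing wave and its correctors}

It is classical that $q'>0$, and that $1-|q|$, $q'$ and $|q''|$ are bounded by $Ce^{-c|z|}$. The next lemma is also standard.

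\begin{lemma}\label{L:corr}
Let $k$ be continuous on $\R$, with finite limits $k(\pm\infty)$ and $\int kq'\,dz=0$. Then the equation $p''+f'(q)p=k$ has a solution $p\in C^2(\R)$ such that $p,p',p''$ are bounded,
\[
p(\pm\infty)=k(\pm\infty)/f'(\pm1),\qquad p''(\pm\infty)=0 .
\]
\end{lemma}

\begin{proof}
Put $J(y)=\int_{-\infty}^ykq'$ and $p(z)=q'(z)\int_0^zJ(y)q'(y)^{-2}dy$. Since $q'''=-f'(q)q'$, the function $p$ solves the equation. Both $J$ and $q''$ vanish at $\pm\infty$. Two applications of l'H\^opital's rule give
\[
\lim p=\lim(-J/q'')=\lim k/f'(q)\qquad\text{at }\pm\infty .
\]
The statements about $p''$ follow from the equation, and $p'$ is bounded by interpolation.
\end{proof}

Suppose that both limits of $p$ are negative, and let $\delta>0$. Treating large and bounded $z$ separately, we see that for small $\eps$,
\begin{equation}\label{e:ends}
q+\eps p\le1-c\eps\ \text{ on }\R,\qquad q+\eps p\le-1\ \text{ on }(-\infty,-\delta/\eps].
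\end{equation}
If both limits are positive, then in the same way
\begin{equation}\label{e:ends2}
q+\eps p\ge-1\ \text{ on }\R,\qquad q+\eps p\ge1\ \text{ on }[\delta/\eps,\infty).
\end{equation}

\subsection{Estimates for the inverse subordinator}

For $\mu>0$ let $\rho_\mu(t)=\bE e^{-\mu E_t}$, so that $\rho_\mu=1$ on $(-\infty,0]$. The estimate below is the step that we take from \cite{CKKW}.

\begin{lemma}\label{L:rho}
We have $\sA\rho_\mu=\mu\rho_\mu$ in every cylinder with $t_1\ge0$, and
\[
\rho_\mu(t)\le1\wedge\frac{2\phi(1/t)}{\mu},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
By the Markov property,
\[
1-\rho_\mu(t)=\mu\,\bE\int_0^{E_t}e^{-\mu(E_t-r)}dr=\mu\,\bE\int_0^{E_t}\rho_\mu(t-S_r)\,dr .
\]
This has the form \eqref{e:pot}, which proves the first claim. Next, $\{E_t\le r\}=\{S_r\ge t\}$, and
\[
\bP(S_r\ge t)\le2\,\bE(1-e^{-S_r/t})\le2r\phi(1/t).
\]
Integration by parts gives
\[
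\rho_\mu(t)=\int_0^\infty e^{-\mu r}\,d_r\bP(S_r\ge t)=\mu\int_0^\infty e^{-\mu r}\,\bP(S_r\ge t)\,dr\le\frac{2\phi(1/t)}\mu .\qedhere
\]
\end{proof}

\subsection{Preliminary lower bounds for $u$}

In this subsection $u$ is any solution of \eqref{e:AC}, and the constants do not depend on $u_0$. The first lemma says that a positive solution is close to $1$.

\begin{lemma}\label{L:bulk}
Let $\theta\in(0,1)$. There are $C,c>0$ such that, if $t\ge h>0$ and $u\ge\theta$ on $[t-h,t]\times\overline B(x,L)$, then
\[
1-u(t,x)\le C\big(\phi(1/h)+e^{-cL}\big).
\]
\end{lemma}

\begin{proof}
Choose $\mu>0$ with $f(y)\ge\mu(1-y)$ on $[\theta,1]$. In $Q=(t-h,t]\times B(x,L)$ we have $\sA(1-u)=f(u)\ge\mu(1-u)$. Let $\tau_L$ be the exit time of $W$ from $B(0,L)$. Then $\tau=E_h\wedge\tau_L$, and \eqref{e:res} gives
\[
1-u(t,x)\le2\,\bE e^{-\mu\tau}\le2\rho_\mu(h)+2\,\bE e^{-\mu\tau_L}.
\]
The first term is estimated by Lemma \ref{L:rho}. The second is at most $4ne^{-L\sqrt{\mu/n}}$, as one sees by considering each coordinate of $W$.
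\end{proof}

The second lemma says that positivity on a large ball persists for a long time. Its proof adapts the barrier of \cite{FM}. The exponentially decaying correction used there is replaced by $\rho_\mu$, which decays slowly. As a result, the barrier loses a logarithmic distance instead of a bounded one.

\begin{lemma}\label{L:pers}
Assume \eqref{e:sc}, and let $\theta\in(0,1)$. There are $c_0,L_0>0$ with the following property. Let $L\ge L_0$, $t_1\ge0$ and $h>0$ with $w(h)\le1/L$. If $u\ge\theta$ on $[t_1-2h,t_1]\times\overline B(x_0,L)$, then
\[
u\ge\theta/2\quad\text{on }[t_1,t_1+T]\times B(x_0,L/4),\qquad\text{where }T=\frac{c_0L}{\phi^{-1}(1/L)} .
\]
\end{lemma}

\begin{proof}
Shift the coordinates so that $t_1=0$ and $x_0=0$. The function
\[
(y,m)\mapsto\frac{f(y-m)-f(y)}m=-\int_0^1f'(y-sm)\,ds
\]
is continuous on $[-1,1]\times[0,1-\theta/2]$ and positive when $y=\pm1$. Hence there are $\mu,z_*>0$ such that
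\begin{equation}\label{e:FM}
f(q(z)-m)-f(q(z))\ge\mu m\qquad\text{for }|z|\ge z_*,\ 0\le m\le1-\theta/2 .
\end{equation}

{\bf(1) The barrier.} Fix a smooth function $P$ on $\R^n$ with $P(x)=3/4-|x|$ for $|x|\ge1/4$ and $P\ge1/2$ for $|x|\le1/4$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,-2h]$ and to $0$ on $[-h,\infty)$. For a constant $M\ge1$ to be chosen, define $\xi$ on $\R$ by
\[
\xi(0)=0,\qquad \xi'(t)=\frac M{1+t^+}+M\phi^{-1}(1/L).
\]
This function is Lipschitz, increasing and concave. Take $c_0=1/(8M)$. By Lemma \ref{L:bern}(i), $T\le CL^{1+1/\beta}$. So for large $L$,
\[
0\le\xi(t)\le M\log(1+T)+L/8\le L/4,\qquad 0\le t\le T .
\]
Put $z=LP(x/L)-\xi(t)$ and $Q=(0,T]\times B(0,L)$. In $Q$ we have $|\Delta z|\le C/L$ and $|\nabla z|\le C$, and $|\nabla z|=1$ except at points where $z\ge L/4$. Also $\sA\chi\le w(h)\le1/L$ in $Q$. Hence there is $c_1$, depending only on $n$ and $f$, such that
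\[
\Delta\big(q(z)\big)+f(q(z))-2\sA\chi\ge-c_1/L\quad\text{in }Q .
\]
Define
\[
m(t)=(1-\theta)\rho_\mu(t)+\frac{c_1}{\mu L},\qquad g=q(z)-m(t)-2\chi(t).
\]
We take $L$ so large that $c_1/(\mu L)\le\theta/4$.

{\bf(2) The differential inequality.} By \eqref{e:dynkin} and Lemma \ref{L:rho}, we have in $Q$
\[
\sA g+f(g)\ge I+f(q(z)-m)-f(q(z))-\mu m,
\]
where
\[
I=\int_0^\infty\big(q(z+\xi(t)-\xi(t-s))-q(z)\big)\,\nu(ds)\ge0 .
\]
If $|z|\ge z_*$, then $\sA g+f(g)\ge0$ by \eqref{e:FM}. If $|z|\le z_*$, it suffices to show that $I\ge(K+\mu)m$. For such $z$ we have $q(z+y)-q(z)\ge c_2(1\wedge y)$ for $y\ge0$. Concavity gives $\xi(t)-\xi(t-s)\ge\xi'(t)s$. Therefore, by \eqref{e:elem},
\[
I\ge c_2\phi(\xi'(t))\ge\frac{c_2}2\Big[\phi\Big(\frac M{1+t}\Big)+\phi\big(M\phi^{-1}(1/L)\big)\Big].
\]
On the other hand, Lemma \ref{L:rho} gives
\[
m(t)\le c_3\Big[\phi\Big(\frac1{1+t}\Big)+\frac1L\Big].
\]
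The constants $c_2,c_3$ do not depend on $M$ or $L$. Choose $M$ by Lemma \ref{L:bern}(i) with $A=2(K+\mu)c_3/c_2$. Then $I\ge(K+\mu)m$ for large $L$.

{\bf(3) Comparison.} We have $g\le-1$ for $t\le-2h$, and $g\le\theta$ for $-2h\le t\le0$. For $|x|=L$ and $0\le t\le T$, we have $g\le q(-L/4)-c_1/(\mu L)\le-1$ if $L$ is large. Thus $g\le u$ on $\widehat Q\setminus Q$, and Lemma \ref{L:comp} gives $g\le u$ in $Q$. On $(0,T]\times B(0,L/4)$ we conclude that
\[
u\ge q(L/4)-(1-\theta)-\theta/4\ge\theta/2 .\qedhere
\]
\end{proof}

\section{Power-like memory}\label{S:4}

\subsection{The level set equation}\label{s:4.1}

Since $G$ may grow faster than linearly, we use the notion of solution of Ishii and Souganidis \cite{IS}. Let $\mathcal F$ be the set of $\zeta\in C^2([0,\infty))$ such that $\zeta(0)=\zeta'(0)=\zeta''(0)=0$, $\zeta''>0$ on $(0,\infty)$, and
\begin{equation}\label{e:F}
\lim_{r\to0}\zeta'(r)\,G\big((n-1)/r\big)=0 .
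\end{equation}
A $C^2$ function $\varphi$ is \emph{admissible} if, at every point $(t_0,x_0)$ where $\nabla\varphi=0$, there is $\zeta\in\mathcal F$ such that near this point
\begin{equation}\label{e:adm}
|\varphi(t,x)-\varphi(t_0,x_0)-\partial_t\varphi(t_0,x_0)(t-t_0)|\le\zeta(|x-x_0|)+o(|t-t_0|).
\end{equation}
A bounded lower semicontinuous function $\overline\omega$ on $[0,\infty)\times\R^n$ is a \emph{supersolution} if the following holds whenever $\varphi$ is admissible and $\overline\omega-\varphi$ has a local minimum at a point with $t>0$. At that point,
\[
\partial_t\varphi\ge|\nabla\varphi|\,G\Big(\dv\frac{\nabla\varphi}{|\nabla\varphi|}\Big)\ \text{ if }\nabla\varphi\ne0,
\qquad \partial_t\varphi\ge0\ \text{ if }\nabla\varphi=0 .
\]
Subsolutions are defined symmetrically, and a solution is both. The operator in \eqref{e:LS} is geometric, degenerate elliptic, and continuous where the gradient does not vanish. The existence and comparison theorems for such operators give the following statement.

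\begin{theorem}[{\cite[Section 1]{IS}}; see also \cite{Gi}]\label{T:IS}
Let $\omega_0$ be bounded and uniformly continuous. Then \eqref{e:LS} has a unique bounded solution $\omega$ that is uniformly continuous on $[0,T]\times\R^n$ for every $T$. Let $\overline\omega$ be a supersolution, and suppose that for some $r>0$ we have $\omega(t,x)\le\overline\omega(t',x')$ whenever $t,t',|x-x'|\le r$. Then $\omega\le\overline\omega$.
\end{theorem}

\subsection{Motion of the positive phase}

We now work under the hypotheses of Theorem \ref{T:main}, and $\eps$ runs through the given sequence. In the variables \eqref{e:resc}, the operator \eqref{e:dynkin} becomes $\eps^2\Delta-\eps\sD_\eps$, where
\[
\sD_\eps g(t,x)=\int_0^\infty\big(g(t,x)-g(t-\eps s,x)\big)\,\nu_\eps(ds).
\]
Let $\Omega$ be the set of points of $[0,\infty)\times\R^n$ that have a relative neighborhood on which $u_\eps\ge\theta$, for some $\theta>0$ and all small $\eps$. This set is relatively open.

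\begin{lemma}\label{L:macro}
\begin{itemize}
\item[(i)] On each compact subset of $\Omega\cap\{t>0\}$ we have $u_\eps=1+O(\eps^{1+\beta})$.
\item[(ii)] Let $\theta\in(0,1)$, $t_1\ge0$ and $r,R>0$. Suppose that $u_\eps\ge\theta$ on $[t_1-2r,t_1]\times\overline B(x_0,R)$ for all small $\eps$. Then
\[
[t_1,t_1+T_R)\times B(x_0,R/4)\subset\Omega,\qquad T_R=\frac{c_0R}{\phi_*^{-1}(1/R)},
\]
where $c_0=c_0(\theta)$ is the constant of Lemma \ref{L:pers}.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $r>0$ put $h=r/(\eps\gamma_\eps)$. By Lemma \ref{L:bern}(i),
\[
\phi(1/h)=\eps\phi_\eps(\eps/r)=O(\eps^{1+\beta}).
\]
For (i), compactness gives $r$ and $\theta$ such that Lemma \ref{L:bulk} applies, with this $h$ and $L=r/\eps$, at all points of the set. For (ii), take $L=R/\eps$. Then $w(h)\le2\phi(1/h)\le1/L$ for small $\eps$, so Lemma \ref{L:pers} applies. After rescaling, the time $T$ of that lemma is $\eps\gamma_\eps T=c_0R/\phi_\eps^{-1}(1/R)$, which tends to $T_R$.
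\end{proof}

\begin{proposition}\label{P:test}
Let $t_0>0$, and let $\varphi$ be admissible with $\varphi(t_0,x_0)=0$. Suppose that $\Omega$ contains all points near $(t_0,x_0)$ at which $\varphi>0$. Suppose also that one of the following holds at $(t_0,x_0)$:
\begin{itemize}
\item[(a)] $\nabla\varphi\ne0$ and $\partial_t\varphi<|\nabla\varphi|\,G(\dv(\nabla\varphi/|\nabla\varphi|))$;
\item[(b)] $\nabla\varphi=0$ and $\partial_t\varphi<0$.
\end{itemize}
Then $(t_0,x_0)\in\Omega$.
\end{proposition}

\begin{proof}
We begin with case (a). The corrector will be computed at the single point $(t_0,x_0)$. This avoids differentiating $D_vq$ in $v$, which is in general impossible at $v=0$.

\medskip
{\bf(a-1) The test surface.} Let $\widetilde\varphi$ be the second order Taylor polynomial of $\varphi$ at $(t_0,x_0)$, minus a small positive multiple of $|t-t_0|^2+|x-x_0|^2$. Then $\widetilde\varphi$ still satisfies (a), and $\widetilde\varphi<\varphi$ in a punctured neighborhood of $(t_0,x_0)$. Let $d(t,\cdot)$ be the signed distance to $\{\widetilde\varphi(t,\cdot)=0\}$, with the sign of $\widetilde\varphi$. Near $(t_0,x_0)$ the function $d$ is smooth, $|\nabla d|=1$, and
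\begin{equation}\label{e:incl}
\{d\ge0\}\setminus\{(t_0,x_0)\}\subset\Omega .
\end{equation}
Put $v=\partial_td(t_0,x_0)$ and $\kappa=\Delta d(t_0,x_0)$. Condition (a) says that $\Psi(v)<\kappa$. Define
\[
\ell=\frac\sigma2\big(\kappa-\Psi(v)\big)>0,\qquad k=D_vq-\kappa q'+\ell .
\]
By \eqref{e:proj}, $\int kq'\,dz=0$. Let $p$ be given by Lemma \ref{L:corr}. Since $k(\pm\infty)=\ell$, both limits of $p$ are negative.

Let $\eta\in(0,1)$ be a small number, to be fixed below. Choose $r\in(0,t_0/3)$ such that the above properties of $d$ hold on $[t_0-3r,t_0+r]\times\overline B(x_0,2r)$, together with
\[
|\partial_td-v|\le\eta,\qquad|\Delta d-\kappa|\le\eta .
\]
For $t<t_0-3r$, redefine $d(t,x)=d(t_0-3r,x)+v(t-t_0+3r)$. Let
\[
Q=(t_0-r,t_0+r]\times B(x_0,r),\qquad
\Sigma=\big([t_0-3r,t_0+r]\times\overline B(x_0,r)\big)\setminus Q .
\]
The set $\Sigma$ is compact and does not contain $(t_0,x_0)$. Since $\Omega$ is open, \eqref{e:incl} yields $\delta>0$ such that
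\begin{equation}\label{e:Sigma}
\Sigma\cap\{d\ge-2\delta\}\subset\Omega .
\end{equation}
Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ for $t\le t_0-3r$ and to $0$ for $t\ge t_0-2r$. Our barrier is
\[
g=q(z)+\eps p(z)-2\chi(t),\qquad z=\frac{d(t,x)+\delta}\eps .
\]

{\bf(a-2) The differential inequality.} All estimates in this step are uniform in $Q$. Since $|\nabla d|=1$ and $f'$ is Lipschitz,
\begin{equation}\label{e:local}
\eps^2\Delta g+f(g)=\eps\big(k(z)+\Delta d\;q'(z)\big)+O(\eps^2).
\end{equation}
For every $s>0$ we have $|z(t-\eps s,x)-z(t,x)+vs|\le\eta s$. Hence, by \eqref{e:elem} and Lemma \ref{L:bern}(i),
\[
\Big|\sD_\eps\big(q(z)\big)-\int_0^\infty\big(q(z)-q(z-vs)\big)\,\nu_\eps(ds)\Big|
\le C\int_0^\infty(1\wedge\eta s)\,\nu_\eps(ds)\le c_1\eta^\beta,
\]
where $c_1$ depends only on $f$ and $\phi$. By Lemma \ref{L:bern}(iii), the integral on the left is $D_vq(z)+o(1)$. The other two parts of $g$ contribute
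\[
|\sD_\eps(\eps p(z))|\le C\eps\,\phi_\eps(|v|+1)=o(1),\qquad
|\sD_\eps\chi|\le\nu_\eps(r/\eps,\infty)\le2\phi_\eps(\eps/r)=o(1).
\]
Combining these bounds with \eqref{e:local} and the definition of $k$, we obtain
\[
\eps^{-1}\big(\eps^2\Delta g-\eps\sD_\eps g+f(g)\big)\ge\ell-\eta\|q'\|_\infty-c_1\eta^\beta-o(1).
\]
Fix $\eta$ so that $\eta\|q'\|_\infty+c_1\eta^\beta\le\ell/2$. Then the right side is positive for small $\eps$.

\medskip
{\bf(a-3) Comparison.} We check that $g\le u_\eps$ on $\widehat Q\setminus Q$ for small $\eps$, using \eqref{e:ends}. For $t\le t_0-3r$ we have $g\le-1$. On $\Sigma\cap\{d\le-2\delta\}$ we have $z\le-\delta/\eps$, so again $g\le-1$. On the compact set in \eqref{e:Sigma}, Lemma \ref{L:macro}(i) gives
\[
g\le1-c\eps\le1-C\eps^{1+\beta}\le u_\eps .
\]
Lemma \ref{L:comp} now shows that $u_\eps\ge g$ in $Q$. Near $(t_0,x_0)$ we have $d+\delta\ge\delta/2$, so $g\to1$ uniformly there. Thus $(t_0,x_0)\in\Omega$.

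\medskip
{\bf(b)} Let $a=-\partial_t\varphi(t_0,x_0)>0$, and let $\zeta$ be as in \eqref{e:adm}. For small $R$ put $s=4\zeta(R)/a$. On the cylinder $[t_0-2s,t_0-s]\times\overline B(x_0,R)$ we have
\[
\varphi\ge as-\zeta(R)-o(s)>0 .
\]
So this cylinder lies in $\Omega$, and by Lemma \ref{L:macro}(i), $u_\eps\ge1/2$ on it for small $\eps$. Lemma \ref{L:macro}(ii) with $\theta=1/2$ gives $(t_0,x_0)\in\Omega$, provided that $s<T_R$. By the convexity of $\zeta$, Lemma \ref{L:bern}(ii) and \eqref{e:F},
\[
\frac s{T_R}\le C\zeta'(R)\,\phi_*^{-1}(1/R)\le C\zeta'(R)\,G\big((n-1)/R\big)\to0\quad\text{as }R\to0 .
\]
It remains to take $R$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\theta>0$, and put $\overline\omega=\theta+\|\omega\|_\infty\mathbf 1_\Omega$. This function is bounded and lower semicontinuous.

{\bf(1) $\overline\omega$ is a supersolution.} Let $\overline\omega-\varphi$ have a local minimum at $(t_0,x_0)$, where $t_0>0$ and $\varphi$ is admissible. We may assume that $\varphi(t_0,x_0)=0$. If $(t_0,x_0)\in\Omega$, then $\varphi$ has a local maximum there, so $\nabla\varphi=0$ and $\partial_t\varphi=0$. Otherwise every nearby point with $\varphi>0$ belongs to $\Omega$. Proposition \ref{P:test} then excludes both (a) and (b), which is the required property.

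{\bf(2) The initial condition.} By uniform continuity there is $R>0$ such that, if $t\le R$ and $\omega(t,x)>\theta$, then $\omega_0\ge\theta/2$ on $\overline B(x,R)$. By \eqref{e:data}, we then have $u_\eps\ge\theta'$ on $(-\infty,0]\times\overline B(x,R)$ for small $\eps$, where $\theta'\in(0,1)$ does not depend on $x$. Lemma \ref{L:macro}(ii) gives
\[
[0,T_R)\times B(x,R/4)\subset\Omega,
\]
with $T_R$ independent of $x$. Consequently $\omega(t,x)\le\overline\omega(t',x')$ whenever $t$, $t'$ and $|x-x'|$ are at most $\frac12\min\{R/4,T_R\}$.

{\bf(3) Conclusion.} Theorem \ref{T:IS} gives $\omega\le\overline\omega$, so $\{\omega>\theta\}\subset\Omega$. Since $\theta$ is arbitrary, $\{\omega>0\}\subset\Omega$. Lemma \ref{L:macro}(i) now proves the assertion for the positive phase.

The function $-u$ solves \eqref{e:AC} with the nonlinearity $-f(-\,\cdot)$. The corresponding standing wave is $-q(-\,\cdot)$, which has the same $\sigma$ and $\Theta$. Since $G$ is odd, $-\omega$ solves \eqref{e:LS} with initial value $-\omega_0$. The assertion for the negative phase follows.
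\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rv}]
Regular variation gives $\phi_\eps(\lambda)\to\lambda^\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give \eqref{e:sc} for every $\beta\in(0,\alpha)$. If $\alpha=1$, then $b=1$ and $\nu_*=0$, so $\Psi(v)=v$. If $\alpha<1$, then $b=0$ and $\nu_*(s,\infty)=s^{-\alpha}/\Gamma(1-\alpha)$. For $v>0$ this yields
\[
\Psi(v)=\frac1\sigma\int_0^\infty\Theta'(y)\,\nu_*(y/v,\infty)\,dy
=\frac{v^\alpha}{\sigma\Gamma(1-\alpha)}\int_0^\infty\frac{\Theta'(y)}{y^\alpha}\,dy=c_\alpha v^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:caputo}]
For $\phi(\lambda)=\lambda^\alpha$ we have $\gamma_\eps=\eps^{1/\alpha}$ and $\phi_\eps=\phi$, and \eqref{e:sc} holds with $\beta=\alpha$. The change of variables \eqref{e:resc} turns \eqref{e:AC} into \eqref{e:caputo}. Condition \eqref{e:data} holds with $u_0^\eps=\omega_0=u_0$. Apply Theorem \ref{T:main} and the formula for $\Psi$ just obtained.
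\end{proof}

\section{Ultraslow memory}\label{S:5}

\subsection{The friction of a slow front}

For $v\ge0$ put
\[
I_v(z)=\int_0^\infty\big(q(z+vs)-q(z)\big)\,\nu(ds).
\]
Under \eqref{e:us}, the leading term of this friction does not change when the speed is multiplied by a constant.

\begin{lemma}\label{L:slow}
Assume the hypotheses of Theorem \ref{T:slow}. Fix $c,M>0$ and let $v=cL/t_L$. Then $L\phi(v)\to a$ and, uniformly in $z$,
\[
a\big(q(z+M)-q(z)\big)-o(1)\le L\,I_v(z)\le a\big(1-q(z)\big)+o(1).
\]
\end{lemma}

\begin{proof}
Since $\phi$ is increasing and $\phi(0+)=0$, condition \eqref{e:us} implies that $\phi$ is slowly varying at zero. The Laplace transform of $w$ is $\phi(\lambda)/\lambda$. Karamata's Tauberian theorem and the monotone density theorem \cite[Theorems 1.7.1 and 1.7.2]{BGT} therefore give, as $t\to\infty$,
\[
w(t)\sim\phi(1/t),\qquad\int_{(0,t]}s\,\nu(ds)=\int_0^tw(s)\,ds-tw(t)=o(tw(t)).
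\]
With $\lambda=1/t_L$ we have $v\sim ca\lambda/\phi(\lambda)$. So \eqref{e:us} gives $\phi(v)\sim\phi(\lambda)\sim a/L$. It follows that $Lw(M/v)\to a$ for every fixed $M$, and that $Lv\int_{(0,1/v]}s\,\nu(ds)\to0$. Finally,
\[
w(M/v)\big(q(z+M)-q(z)\big)\le I_v(z)\le w(1/v)\big(1-q(z)\big)+\|q'\|_\infty\,v\int_{(0,1/v]}s\,\nu(ds).\qedhere
\]
\end{proof}

\subsection{Pinning and collapse}

\begin{proof}[Proof of Theorem \ref{T:slow}]
Fix a small $\delta>0$. Let $N$ be a smooth function on $\R^n$ with $N(y)=|y|$ for $|y|\ge\delta/2$ and $0\le N\le\delta/2$ elsewhere. All our barriers have the form
\[
g=q(z)+\frac{p(z)}L,\qquad z=\varrho L-LN\Big(\frac{x-x_1}L\Big)-vt,\qquad t\in\R .
\]
Here $p$ is associated with a function $k$ by Lemma \ref{L:corr}. The speed $v$ is either zero or a constant multiple of $L/t_L$, and $\varrho L-vt_L\ge\delta L$.

Let $0\le t\le t_L$. Where $|\nabla z|\ne1$ we have $z\ge\delta L/2$, and there $Lq''(z)$ and $p''(z)$ are $o(1)$. The integral term of $\sA(p(z)/L)$ is $O(\phi(v)/L)=O(L^{-2})$. Hence, uniformly for $0\le t\le t_L$ and $x\in\R^n$,
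\begin{equation}\label{e:radial}
L\big(\sA g+f(g)\big)=k(z)+LI_v(z)-(\Delta N)\Big(\frac{x-x_1}L\Big)\,q'(z)+o(1).
\end{equation}
The term containing $\Delta N$ is $o(1)$ unless $|z|<\delta L/2$. In that case $\Delta N=(n-1)L/|x-x_1|$.

\medskip
\noindent{\bf Lower bound for $a>a_*$.} Take
\[
x_1=0,\qquad\varrho=1-\delta,\qquad v=\delta L/t_L,\qquad\kappa=\frac{n-1}{1-3\delta}.
\]
Then $\Delta N\le\kappa$ where $|z|<\delta L/2$. Since $\Theta(+\infty)=2$ and $2a>\sigma(n-1)$, we can take $\delta$ small and $M$ large so that $2\ell:=a\Theta(M)-\kappa\sigma>0$. Put
\[
k(z)=-a\big(q(z+M)-q(z)\big)+\kappa q'(z)+\ell .
\]
Then $\int kq'\,dz=0$ and $k(\pm\infty)=\ell$, so both limits of $p$ are negative. By Lemma \ref{L:slow}, the right side of \eqref{e:radial} is at least $\ell-o(1)$.

By \eqref{e:ends} with $\eps=1/L$, we have $g\le1$ everywhere, and $g\le-1$ for $|x|=L$ and $t\ge0$. Lemma \ref{L:comp} in $(0,t_L]\times B(0,L)$ gives $u^L\ge g$. Hence $u^L\to1$ uniformly for $t\le t_L$ and $|x|\le(1-3\delta)L$.

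\medskip
\noindent{\bf Upper bound for $a<a_*$.} Take
\[
|x_1|\le4\delta L,\qquad\varrho=1+5\delta,\qquad v=(1+4\delta)L/t_L,\qquad\kappa=\frac{n-1}{1+6\delta}.
\]
Then $\Delta N\ge\kappa$ where $|z|<\delta L/2$. For small $\delta$ we have $2\ell:=\kappa\sigma-2a>0$. Put
\[
k(z)=-a\big(1-q(z)\big)+\kappa q'(z)-\ell .
\]
Again $\int kq'\,dz=0$, and now both limits of $p$ are positive. By Lemma \ref{L:slow}, the right side of \eqref{e:radial} is at most $-\ell+o(1)$.

For $t\le0$ and $|x|\le L$ we have $z\ge\delta L$. So \eqref{e:ends2} gives $g\ge u_0$ for $t\le0$. Lemma \ref{L:comp} in $(0,t_L]\times\R^n$ yields $u^L\le g$. Hence $u^L(t_L,x)\to-1$ uniformly for $|x-x_1|\ge2\delta L$. Using two centers $x_1$ at distance $4\delta L$ from each other, we cover all of $\R^n$. This proves (ii).

\medskip
\noindent{\bf Upper bound outside the droplet.} For arbitrary $a$, repeat the last construction with $x_1=0$, $v=0$ and $k=\kappa q'-\kappa\sigma/2$. Now $I_v=0$, so $g$ is again a supersolution. We obtain $u^L\to-1$ uniformly for $t\le t_L$ and $|x|\ge(1+6\delta)L$. Since $\delta$ can be taken arbitrarily small, this and the lower bound prove (i).
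\end{proof}

\end{document}
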